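\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sL{{\cal L}}
\def\oB{\overline{B}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}

\title{\Large\bf Short proofs of the boundary Harnack principle and the Martin boundary theorem at infinity for subordinate Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Kim, Song and Vondra\v{c}ek on subordinate Brownian motions. The first is the approximate factorization of harmonic functions at infinity in arbitrary open sets. We derive it from one observation: a fixed fraction of the paths that enter a ball from a distance jump over a thin outer shell of that ball. The second says that an open set which is $\kappa$-fat at infinity has a single infinite Martin boundary point, and that this point is minimal. We prove it without oscillation reduction. Neither proof uses the interior Harnack inequality or sharp estimates of Green functions and Poisson kernels.
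\end{abstract}

\section{Introduction and main results}

Bogdan \cite{B} proved the boundary Harnack principle for the isotropic stable process in Lipschitz domains. Song and Wu \cite{SW} treated more general open sets, and Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} obtained a constant independent of the set. For stable processes the Kelvin transform carries such results to the point at infinity \cite{BKK,Kw}. Other processes have no such transform. For subordinate Brownian motions the principle at infinity, with its application to the Martin boundary, is due to Kim, Song and Vondra\v{c}ek \cite{KSV}. The purpose of this paper is to simplify the proofs of their two main theorems.

Let $W$ be a Brownian motion in $\R^d$, $d\ge1$, with generator $\Delta$. Let $S$ be an independent subordinator with Laplace exponent $\phi$, and put $X_t:=W(S_t)$. This L\'evy process has characteristic exponent $\phi(|\xi|^2)$, and we write $j(|z|)$ for its L\'evy density. The scaling hypotheses of \cite{KSV} are as follows.

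\medskip\noindent
{\bf (H1):} For some $0<\delta_1\le\delta_2<1$ and $a_1,a_2>0$,
$$a_1\lambda^{\delta_1}\phi(t)\le\phi(\lambda t)\le a_2\lambda^{\delta_2}\phi(t),\qquad \lambda\ge1,\ t\ge1 .$$
{\bf (H2):} For some $0<\delta_3\le\delta_4<1$ and $a_3,a_4>0$,
$$a_3\lambda^{\delta_4}\phi(t)\le\phi(\lambda t)\le a_4\lambda^{\delta_3}\phi(t),\qquad 0<\lambda\le1,\ 0<t\le1 .$$

Write $B_r:=B(0,r)$. For an open set $V$ and $x\in V$, let $\tau_V$ be the exit time of $X$ from $V$, and define the harmonic measure and the Poisson kernel by
$$
\omega^V_x(A):=\P_x(\tau_V<\infty,\ X_{\tau_V}\in A),\qquad
K_V(x,z):=\E_x\int_0^{\tau_V}j(|X_t-z|)\,dt .
$$
Thus $K_V(x,z)=\int_VG_V(x,y)j(|y-z|)\,dy$, where $G_V$ is the Green function of $V$. A Borel function $u:\R^d\to[0,\infty]$ is \emph{regular harmonic} in $V$ if $u(x)=\int u\,d\omega^V_x$ for all $x\in V$.

\begin{thm}\label{t:main}
Assume {\bf (H1)} and {\bf (H2)}, and let $a>1$. There is $C_1=C_1(\phi,d,a)>1$ with the following property. Let $r>0$, let $U\subset\oB_r^{\,c}$ be open, and let $u\ge0$ be regular harmonic in $U$. Suppose that $u=0$ on $\oB_r^{\,c}\setminus U$, except on a set that is null for Lebesgue measure and for the harmonic measures of $U$. Then
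\begin{equation}\label{e:main}
C_1^{-1}K_U(x,0)\int_{B_{ar}}u(z)\,dz\le u(x)\le C_1K_U(x,0)\int_{B_{ar}}u(z)\,dz,
\qquad x\in U\setminus\oB_{ar}.
\end{equation}
\end{thm}

This is \cite[Theorem 1.1]{KSV}, where it is also assumed that $\phi$ is a complete Bernstein function, $d>2(\delta_2\vee\delta_4)$ and $r\ge1$. The vanishing condition is stated there as ``a.e.'' It has to be read as above: the proof in \cite{KSV} uses it in this way, and with Lebesgue measure alone the statement is false (Remark \ref{r:ae}).

\begin{corollary}[Boundary Harnack principle at infinity]\label{c:bhp}
If $u$ and $v$ both satisfy the assumptions of Theorem \ref{t:main}, then
$$u(x)v(y)\le C_1^4\,u(y)v(x),\qquad x,y\in U\setminus\oB_{ar}.$$
\end{corollary}

The second theorem concerns the following class of sets, introduced in \cite{KSV}.

\begin{defn}
Let $0<\kappa\le1/2$. An open set $D$ is $\kappa$-fat at infinity if for all sufficiently large $r$ there is a point $A_r$ with $|A_r|<r/\kappa$ and $B(A_r,\kappa r)\subset D\setminus\oB_r$.
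\end{defn}

Fix $x_0\in D$, put $M_D(x,y):=G_D(x,y)/G_D(x_0,y)$, and let $\partial_MD$ be the Martin boundary of $D$ with respect to $X$. A point of $\partial_MD$ is \emph{finite} if it is the limit, in the Martin topology, of a bounded sequence in $D$. Otherwise it is \emph{infinite}. The infinite points form the Martin boundary at infinity $\partial_M^\infty D$.

\begin{thm}\label{t:martin}
Assume {\bf (H1)} and {\bf (H2)}, and suppose that $X$ is transient, as it is when $d>2(\delta_2\vee\delta_4)$. If $D$ is $\kappa$-fat at infinity, then $\partial_M^\infty D$ is a single point $\partial_\infty$, and this point is minimal. Moreover,
$$\lim_{y\in D,\ |y|\to\infty}M_D(x,y)=M_D(x,\partial_\infty),\qquad x\in D.$$
\end{thm}

The hard step in Theorem \ref{t:main} is to bound the supremum of $u$ away from $B_r$ by its integral over a slightly larger ball. In \cite{KSV} this is done by averaging Poisson kernels of complements of balls. The estimate needed for these kernels rests on the boundary Harnack principle with explicit decay rate from \cite{KSVg}. The later proof \cite{KSVf}, which covers many Feller processes, follows Bogdan, Kumagai and Kwa\'snicki \cite{BKuK}. It mollifies harmonic measure by a multiplicative functional and uses duality and Green function bounds. At finite boundary points there are further approaches. Grzywny and Kwa\'snicki \cite{GK} prove a supremum estimate for unimodal L\'evy processes. Ros-Oton and Serra \cite{RS} give a short barrier argument, which quotes a supremum estimate and yields a constant depending on the set. Cao and Chen \cite{CC} obtain a uniform principle without kernel estimates, by the box method.

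We obtain the supremum bound directly. A path that enters $\oB_{s+\rho}$ from a distance lands in $B_s$ with a conditional probability bounded below independently of $s$ and $\rho$. On $B_s$ its landing density is at most $c\rho^{-d}$ (Lemma \ref{l:shell}). So $u$ is bounded by a fraction $\theta<1$ of its own supremum plus an integral, and the supremum can be absorbed. The same inequality then gives the upper bound in \eqref{e:main}. The ingredients are familiar. Lemma \ref{l:shell}(i) is a thin-shell version of the cut-off estimate in \cite[Lemma 3.1]{KSV}, of a type used already in \cite{BKK}. Absorption is a standard device of elliptic regularity theory \cite{GG}, and the reduction of a factorization to a supremum bound is the scheme of \cite{BKK,BKuK,KSV}. What we add is the use of the cut-off estimate, uniformly over all shell widths, to prove the supremum bound itself.

The proof of Theorem \ref{t:martin} in \cite{KSV} uses the oscillation reduction of \cite{B}, growth estimates along the points $A_r$, and a maximum principle involving regular boundary points. The later works \cite{JK,KSVa} also use oscillation reduction. We show instead that the Martin kernels at infinity are harmonic and mutually comparable, and that one of them is minimal. Hence they all coincide. Deducing uniqueness from comparability is a classical idea; see \cite{HW}. Fatness enters only through the condition $\E_{x_0}\tau_D=\infty$, whose sufficiency is known from \cite{BKK,KSVa}. Our argument gives no rate of convergence for the limit in Theorem \ref{t:martin}.

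Section 2 contains the one estimate of $j$ that we need. Theorem \ref{t:main} and its corollary are proved in Section 3, and Theorem \ref{t:martin} in Section 4.

We assume {\bf (H1)} and {\bf (H2)} throughout. The letter $c$ denotes a positive constant which may change at each occurrence and which depends only on $\phi$ and $d$ unless we say otherwise. We write $f\asymp g$ if $c^{-1}g\le f\le cg$. Expectations involving $X_\tau$ are taken over $\{\tau<\infty\}$.

\section{Preliminaries}

Splitting the range of the argument at $1$, we get from {\bf (H1)} and {\bf (H2)} that
\begin{equation}\label{e:scal}
c^{-1}\Lambda^{\delta_1\wedge\delta_3}\le\frac{\phi(\Lambda\lambda)}{\phi(\lambda)}\le c\Lambda^{\delta_2\vee\delta_4},\qquad \Lambda\ge1,\ \lambda>0 .
\end{equation}
In particular $S$ has neither drift nor killing. If $\mu$ is its L\'evy measure, then
$$
\phi(\lambda)=\int_0^\infty(1-e^{-\lambda t})\,\mu(dt),\qquad
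j(\rho)=\int_0^\infty(4\pi t)^{-d/2}e^{-\rho^2/(4t)}\,\mu(dt).
$$
So $j$ is positive and decreasing. The next lemma is known (see \cite{BGR,KSVg}); we include the short proof.

\begin{lemma}\label{l:j}
For all $\rho>0$,
\begin{equation}\label{e:j}
\int_{\R^d}\Big(1\wedge\frac{|z|^2}{\rho^2}\Big)j(|z|)\,dz\le c\rho^dj(\rho)
\qquad\text{and}\qquad j(\rho)\le c\,j(2\rho).
\end{equation}
\end{lemma}

\pf Let $F(\lambda):=\int(1\wedge\lambda t)\,\mu(dt)$, so that $F\asymp\phi$, and take $\lambda=\rho^{-2}$. The integral in \eqref{e:j} equals $\int\E_0[1\wedge\lambda|W_t|^2]\,\mu(dt)$, which is at most $2dF(\lambda)$. For $\Lambda>1$, splitting the integral that defines $F$ into three parts gives
$$
F(\lambda)\le\Lambda^{-1}F(\Lambda\lambda)+\mu\big([\rho^2/\Lambda,\Lambda\rho^2]\big)+F(\lambda/\Lambda).
$$
By \eqref{e:scal} we can fix $\Lambda=\Lambda(\phi)$ so that the first and last terms add up to at most $F(\lambda)/2$. For $t\in[\rho^2/\Lambda,\Lambda\rho^2]$ the integrand in the formula for $j(\rho)$ is at least $c\rho^{-d}$. Hence $j(\rho)\ge c\rho^{-d}F(\lambda)$, which proves the first inequality. For the second, apply the first with $2\rho$ in place of $\rho$ and restrict the integral to $\rho/2<|z|<\rho$. \qed

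We use the monotonicity and doubling of $j$ without further comment. The generator of $X$ acts on $f\in C_c^2(\R^d)$ by
$$\sL f(y)=\frac12\int_{\R^d}\big(f(y+z)+f(y-z)-2f(y)\big)j(|z|)\,dz .$$
By Taylor's formula and \eqref{e:j},
\begin{equation}\label{e:gen}
\|\sL f\|_\infty\le c\big(\|f\|_\infty+\rho^2\|\nabla^2f\|_\infty\big)\rho^dj(\rho),\qquad\rho>0 .
\end{equation}

Let $V$ be open and $x\in V$. We need two standard identities. Dynkin's formula \cite{Dyn} states that
\begin{equation}\label{e:dyn}
\E_xf(X_{t\wedge\tau_V})=f(x)+\E_x\int_0^{t\wedge\tau_V}\sL f(X_v)\,dv,\qquad f\in C_c^2(\R^d),\ t>0 .
\end{equation}
The Ikeda--Watanabe formula \cite{IW} states that
\begin{equation}\label{e:iw}
\omega_x^V(dz)=K_V(x,z)\,dz\qquad\text{on }\R^d\setminus\overline V .
\end{equation}
Since $\omega_x^V$ has mass at most one, \eqref{e:iw} implies that $\E_x\tau_V<\infty$ for bounded $V$. If $V\subset\oB_s^{\,c}$, then $|y-z|\le2|y|$ for $y\in V$ and $z\in B_s$. Hence \eqref{e:iw} also gives
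\begin{equation}\label{e:low}
\int_{B_s}f\,d\omega_x^V\ge cK_V(x,0)\int_{B_s}f(z)\,dz,\qquad f\ge0,\quad V\subset\oB_s^{\,c}.
\end{equation}
Finally, by the strong Markov property, a function that is regular harmonic in an open set is regular harmonic in each open subset.

\section{Boundary Harnack principle at infinity}

The point of the first lemma is that its constant does not depend on $\rho/s$.

\begin{lemma}\label{l:shell}
There is $C_0=C_0(\phi,d)>1$ such that the following holds. Let $0<\rho\le s$, let $V\subset\oB_{s+\rho}^{\,c}$ be open, and let $x\in V$ satisfy $|x|\ge s+2\rho$. Put $p:=\omega_x^V(\oB_{s+\rho})$. Then
\begin{itemize}
\item[(i)] $p\le C_0\,\omega_x^V(B_s)$;
\item[(ii)] $K_V(x,z)\le C_0\,\rho^{-d}p$ for all $z\in B_s$.
\end{itemize}
\end{lemma}

\pf (i) Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\psi(y):=\chi((|y|-s)/\rho)$. Then $\psi=1$ on $\oB_{s+\rho}$, $\psi=0$ off $B_{s+2\rho}$, and $\|\nabla^2\psi\|_\infty\le c\rho^{-2}$. We claim that
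\begin{equation}\label{e:claim}
\sL\psi(y)\le c\int_{B_s}j(|y-z|)\,dz,\qquad y\in V .
\end{equation}

If $|y|\le s+3\rho$, then $B_s\cap B(y,5\rho)$ contains the ball of radius $\rho$ centered at $(s-\rho)y/|y|$. So the integral is at least $c\rho^dj(\rho)$, and \eqref{e:claim} follows from \eqref{e:gen}.

If $|y|>s+3\rho$, put $b:=1+2\rho/s\le3$. Since $\psi(y)=0$,
$$
\sL\psi(y)\le\int_{B_{s+2\rho}}j(|y-z|)\,dz=b^d\int_{B_s}j(|y-bz|)\,dz .
$$
For $z\in B_s$ we have $|y-bz|\ge\rho$, and hence $|y-z|\le|y-bz|+2\rho\le3|y-bz|$. This gives \eqref{e:claim} in the second case.

Now $\psi(x)=0$, so \eqref{e:dyn}, \eqref{e:claim} and \eqref{e:iw} yield
$$
\P_x(\tau_V\le t,\ X_{\tau_V}\in\oB_{s+\rho})\le\E_x\psi(X_{t\wedge\tau_V})\le c\int_{B_s}K_V(x,z)\,dz=c\,\omega_x^V(B_s).
$$
Let $t\to\infty$.

(ii) If $z'\in B(z,\rho)$ and $y\in V$, then $|y-z'|\le2|y-z|$. Therefore $K_V(x,z)\le cK_V(x,z')$. Integrate over $z'\in B(z,\rho)\subset B_{s+\rho}$ and use \eqref{e:iw}. \qed

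\begin{lemma}\label{l:sup}
Let $U\subset\oB_r^{\,c}$ be open. Let $u\ge0$ be bounded, regular harmonic in $U$, and zero on $\oB_r^{\,c}\setminus U$. Put $m(s):=\sup_{|z|\ge s}u(z)$ and $\theta:=1-1/C_0$.
\begin{itemize}
\item[(i)] If $s>r$, $0<\rho\le s$ and $V:=U\setminus\oB_{s+\rho}$, then for $x\in U$ with $|x|\ge s+2\rho$,
\begin{equation}\label{e:step}
u(x)\le\omega_x^V(\oB_{s+\rho})\Big(\theta\,m(s)+C_0\rho^{-d}\int_{B_s}u(z)\,dz\Big).
\end{equation}
\item[(ii)] If $r<R\le2r$, then $m(R)\le c(R-r)^{-d}\int_{B_R}u(z)\,dz$.
\end{itemize}
\end{lemma}

\pf (i) The function $u$ is regular harmonic in $V$ and vanishes off $V\cup\oB_{s+\rho}$. Hence
$$
u(x)\le m(s)\,\omega_x^V(\oB_{s+\rho}\setminus B_s)+\int_{B_s}K_V(x,z)u(z)\,dz .
$$
Apply part (i) of Lemma \ref{l:shell} to the first term and part (ii) to the second.

(ii) Fix $\lambda\in(0,1)$ with $\theta\lambda^{-d}<1$, and set
$$N:=\sup_{r<t\le R}(t-r)^dm(t).$$
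This is finite because $u$ is bounded. Given $t\in(r,R]$, take $s=r+\lambda(t-r)$ and $\rho=(1-\lambda)(t-r)/2$. Then $\rho\le s$ and $s+2\rho=t$. In \eqref{e:step}, bound the harmonic measure by $1$ and take the supremum over $x$. This gives
$$
(t-r)^dm(t)\le\theta\lambda^{-d}N+C_0\Big(\frac2{1-\lambda}\Big)^d\int_{B_R}u(z)\,dz .
$$
Taking the supremum over $t$, we get $(1-\theta\lambda^{-d})N\le c\int_{B_R}u(z)\,dz$. Since $(R-r)^dm(R)\le N$, this proves (ii). \qed

\noindent{\bf Proof of Theorem \ref{t:main}.}
Here constants may also depend on $a$. Setting $u=0$ on the exceptional set affects neither its regular harmonicity nor \eqref{e:main}, so we may assume that this set is empty. We may also assume that $u$ is bounded. Indeed, the functions equal to $u\wedge n$ off $U$ and to $\int(u\wedge n)\,d\omega_x^U$ at $x\in U$ satisfy the hypotheses and increase to $u$.

Fix $x\in U\setminus\oB_{ar}$, and put
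$$
\rho:=\tfrac13\big((a-1)\wedge1\big)r,\quad s:=r+\rho,\quad V:=U\setminus\oB_{s+\rho},\quad
p:=\omega_x^V(\oB_{s+\rho}),\quad I:=\int_{B_s}u(z)\,dz .
$$
Note that $|x|>ar\ge s+2\rho$. By Lemma \ref{l:sup}(ii), $m(s)\le cr^{-d}I$. One consequence is that $\int_{B_{ar}}u(z)\,dz\asymp I$. Inserting the bound on $m(s)$ in \eqref{e:step}, and using \eqref{e:low} for the opposite direction, we also get
\begin{equation}\label{e:two}
c^{-1}K_V(x,0)\,I\le u(x)\le cr^{-d}p\,I .
\end{equation}
It remains to show that $K_V(x,0)$, $r^{-d}p$ and $K_U(x,0)$ are comparable. This follows from the chain
$$
K_V(x,0)\le K_U(x,0)\le cr^{-d}\omega_x^U(B_r)\le cr^{-d}p\le cr^{-d}\omega_x^V(B_s)\le cK_V(x,0).
$$
The first inequality holds because $V\subset U$, and the second is \eqref{e:low}. The third holds because a path that leaves $U$ into $B_r$ must leave $V$ into $\oB_{s+\rho}$. The fourth is Lemma \ref{l:shell}(i). The last follows from \eqref{e:iw}, since $|y-z|\ge\rho|y|/(s+\rho)$ for $y\in V$ and $z\in B_s$. \qed

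\noindent{\bf Proof of Corollary \ref{c:bhp}.}
By \eqref{e:main}, both $u(x)v(y)$ and $u(y)v(x)$ lie within a factor $C_1^2$ of $K_U(x,0)K_U(y,0)\int_{B_{ar}}u\int_{B_{ar}}v$. \qed

\begin{remark}\label{r:ae}
{\rm The exceptional set in Theorem \ref{t:main} may be any polar set, which covers the vanishing condition used in \cite{KSVf}. It may be any Lebesgue null set if the harmonic measures of $U$ are absolutely continuous. For general $U$, however, it is not enough that the set be Lebesgue null.

To see this, let $d=2$, $\phi(\lambda)=\lambda^{3/4}$ and $r=1$. A closed line segment $F$ is not polar for this process, so $X$ hits it with probability $q>0$ from some $x\notin F$. Let $F_n$ and $x_n$ be the translates of $F$ and $x$ by $(n,0)$, with $n$ large, and let $U_n:=\oB_1^{\,c}\setminus F_n$. Let $u_n$ be regular harmonic in $U_n$ and equal to ${\bf 1}_{F_n}$ off $U_n$. Then $0\le u_n\le1$, and $\oB_1^{\,c}\setminus U_n=F_n$ is Lebesgue null. The probability $\varepsilon_n$ of hitting $\oB_1$ from $x_n$ tends to $0$. We have $u_n(x_n)\ge q-\varepsilon_n$, whereas $K_{U_n}(x_n,0)\le c\varepsilon_n$ by \eqref{e:low}. So the upper bound in \eqref{e:main} fails for large $n$.}
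\end{remark}

\section{The infinite part of the Martin boundary}

In this section $X$ is transient and $D$ is $\kappa$-fat at infinity. We write $M$ for $M_D$. Green functions and Martin kernels are taken to be zero off $D$.

We first recall the general facts that will be used. The Green function $G_D$ is symmetric. For distinct $x,y\in D$ it satisfies $0<G_D(x,y)\le G_{\R^d}(x,y)<\infty$, and $G_{\R^d}(x,y)\to0$ as $|x-y|\to\infty$. For open $V\subset D$, $x\in V$ and $y\in D$,
\begin{equation}\label{e:green}
\E_xG_D(X_{\tau_V},y)\le G_D(x,y),\qquad\text{with equality if }y\notin\overline V .
\end{equation}

Call a finite function $h\ge0$ \emph{harmonic} if it vanishes off $D$ and is regular harmonic in every open set whose closure is a compact subset of $D$. A point $\xi\in\partial_MD$ is \emph{minimal} if $M(\cdot,\xi)$ is harmonic and every harmonic $h\le M(\cdot,\xi)$ is a multiple of $M(\cdot,\xi)$. The general theory of Kunita and Watanabe \cite{KW} gives the following.
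\begin{itemize}
\item[(M1)] $D\cup\partial_MD$ is a compact metric space in which $D$, with its Euclidean topology, is open and dense. If $y_n\in D$ and $y_n\to\xi\in\partial_MD$, then $M(x,y_n)\to M(x,\xi)$ for all $x\in D$. In particular $M(x_0,\xi)=1$. Distinct boundary points have distinct kernels.
\item[(M2)] Every harmonic $h$ can be written as $h=\int M(\cdot,\xi)\,\nu(d\xi)$, where $\nu$ is a finite measure carried by the minimal points \cite[Theorem 4]{KW}.
\end{itemize}

By \eqref{e:green}, Corollary \ref{c:bhp} applies with $a=2$ and $U=D\setminus\oB_r$ to the Green functions with poles in $D\cap B_r$. So, with a constant $C_2$ independent of $r$,
\begin{equation}\label{e:cross}
G_D(x,y)G_D(x',y')\le C_2\,G_D(x,y')G_D(x',y),\qquad x,x'\in D\cap B_r,\quad y,y'\in D\setminus\oB_{2r}.
\end{equation}
This is all that we need from Section 3. Fatness is used only in the next lemma, apart from the fact that $D$ is unbounded.

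\begin{lemma}\label{l:acc}
$\E_{x_0}\tau_D=\infty$.
\end{lemma}

\pf Apply \eqref{e:dyn} and \eqref{e:gen} to a bump function supported in $B(z,\rho)$ and equal to $1$ at $z$. This gives $\E_z\tau_{B(z,\rho)}\ge c/(\rho^dj(\rho))$.

Fix a ball $B\subset D$ centered at $x_0$, and let $Q_r:=B(A_r,\kappa r/2)$. For large $r$ and $z\in Q_r$ we have $B(z,\kappa r/2)\subset D$ and $B\subset B(z,2r/\kappa)$. Hence, with constants depending on $\kappa$,
$$
\E_z\tau_D\ge\frac{c}{r^dj(r)},\qquad K_B(x_0,z)\ge c\,j(r)\,\E_{x_0}\tau_B .
$$
So $\int_{Q_r}K_B(x_0,z)\,\E_z\tau_D\,dz\ge c\,\E_{x_0}\tau_B>0$ for all large $r$. Since $Q_r\subset\oB_r^{\,c}$, infinitely many of these balls are pairwise disjoint. The strong Markov property at $\tau_B$ and \eqref{e:iw} now give
$$
\E_{x_0}\tau_D\ge\int_{D\setminus\overline B}K_B(x_0,z)\,\E_z\tau_D\,dz=\infty .
$$
\qed

Let $\Gamma$ be the set of limits, in the Martin topology, of sequences $y_n\in D$ with $|y_n|\to\infty$. By (M1), $\Gamma$ is a nonempty subset of $\partial_MD$, and it contains $\partial_M^\infty D$.

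\begin{lemma}\label{l:harm}
Let $w,w'\in\Gamma$. Then $M(\cdot,w)\le C_2M(\cdot,w')$. Moreover, $M(\cdot,w)$ is finite and is regular harmonic in every bounded open $V\subset D$.
\end{lemma}

\pf Taking $x'=x_0$ in \eqref{e:cross}, we get for $r>|x_0|$ that
\begin{equation}\label{e:dom}
M(z,y)\le C_2M(z,y'),\qquad z\in B_r,\quad y,y'\in D\setminus\oB_{2r}.
\end{equation}
Letting $y\to w$ shows that $M(\cdot,w)$ is finite. Letting also $y'\to w'$ gives the first assertion.

Fix $x\in V$. Take $r$ so large that $V\cup\{x_0\}\subset B_{r/2}$, and let $y\in D\setminus\oB_{2r}$. By \eqref{e:green}, $M(\cdot,y)$ is regular harmonic in $D\cap B_r$ and in $V$. For $|z|>r$ we have
$$
K_{D\cap B_r}(x_0,z)\ge c\,j(|z|)\,\E_{x_0}\tau_{D\cap B_r},\qquad K_V(x,z)\le c\,j(|z|)\,\E_x\tau_V .
$$
Thus $K_V(x,z)\le\varepsilon(r)K_{D\cap B_r}(x_0,z)$, where $\varepsilon(r):=c\,\E_x\tau_V/\E_{x_0}\tau_{D\cap B_r}$. By Lemma \ref{l:acc} and monotone convergence, $\varepsilon(r)\to0$ as $r\to\infty$. Now \eqref{e:iw} gives
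$$
0\le M(x,y)-\int_{B_r}M(z,y)\,\omega_x^V(dz)=\int_{|z|>r}K_V(x,z)M(z,y)\,dz\le\varepsilon(r)M(x_0,y)=\varepsilon(r).
$$
Let $y\to w$ along a sequence with $|y|\to\infty$. Dominated convergence applies by \eqref{e:dom}, because $M(\cdot,y')$ is $\omega_x^V$-integrable for any fixed $y'\in D\setminus\oB_{2r}$. We obtain
$$0\le M(x,w)-\int_{B_r}M(z,w)\,\omega_x^V(dz)\le\varepsilon(r).$$
Finally let $r\to\infty$. \qed

\begin{lemma}\label{l:fin}
If $\xi\in\partial_MD$ is finite and minimal, then $M(z,\xi)\to0$ as $|z|\to\infty$.
\end{lemma}

\pf Choose $r>|x_0|$ and $y_n\in D\cap B_r$ with $y_n\to\xi$. Fix $z'\in D\setminus\oB_{2r}$. For $z\in D\setminus\oB_{2r}$, \eqref{e:cross} gives
$$G_D(y_n,z)G_D(x_0,z')\le C_2\,G_D(y_n,z')G_D(x_0,z).$$
Divide by $G_D(x_0,y_n)$, use the symmetry of $G_D$, and let $n\to\infty$. We get
$$
M(z,\xi)\le C_2\,\frac{M(z',\xi)}{G_D(x_0,z')}\,G_{\R^d}(x_0,z),
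$$
and the right side tends to $0$ as $|z|\to\infty$. \qed

\noindent{\bf Proof of Theorem \ref{t:martin}.}
We first show that some minimal point is infinite. Take $w\in\Gamma$. By Lemma \ref{l:harm}, $M(\cdot,w)$ is harmonic. Let $\nu$ be a measure representing it as in (M2). For integers $n>|x_0|$ put
$$H_n(\xi):=\E_{x_0}M(X_{\tau_{D\cap B_n}},\xi),\qquad\xi\in\partial_MD .$$
By \eqref{e:green} and Fatou's lemma, $H_n\le1$. By Lemma \ref{l:harm} and Fubini's theorem,
\begin{equation}\label{e:one}
1=M(x_0,w)=H_n(w)=\int H_n(\xi)\,\nu(d\xi).
\end{equation}
If $\xi$ is finite and minimal, then $H_n(\xi)\le\sup_{|z|\ge n}M(z,\xi)\to0$ by Lemma \ref{l:fin}. So if all minimal points were finite, the integral in \eqref{e:one} would tend to $0$ by dominated convergence, which is impossible. Hence there is a minimal point $\partial_\infty\in\partial_M^\infty D\subset\Gamma$.

Now let $w\in\Gamma$ be arbitrary. By Lemma \ref{l:harm}, $M(\cdot,w)$ is harmonic and $M(\cdot,w)\le C_2M(\cdot,\partial_\infty)$. By minimality the two kernels are proportional. Both equal $1$ at $x_0$, so they coincide, and $w=\partial_\infty$ by (M1). Thus $\Gamma=\partial_M^\infty D=\{\partial_\infty\}$.

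By compactness, every sequence $y_n\in D$ with $|y_n|\to\infty$ therefore converges to $\partial_\infty$ in the Martin topology. The last assertion of the theorem follows from (M1). \qed

\small
\begin{thebibliography}{99}

\bibitem{B} K. Bogdan: The boundary Harnack principle for the fractional Laplacian. {\em Studia Math.} {\bf 123} (1997), 43--80.

\bibitem{BGR} K. Bogdan, T. Grzywny and M. Ryznar: Density and tails of unimodal convolution semigroups. {\em J. Funct. Anal.} {\bf 266} (2014), 3543--3571.

\bibitem{BKK} K. Bogdan, T. Kulczycki and M. Kwa\'snicki: Estimates and structure of $\alpha$-harmonic functions. {\em Probab. Theory Related Fields} {\bf 140} (2008), 345--381.

\bibitem{BKuK} K. Bogdan, T. Kumagai and M. Kwa\'snicki: Boundary Harnack inequality for Markov processes with jumps. {\em Trans. Amer. Math. Soc.} {\bf 367} (2015), 477--517.

\bibitem{CC} S. Cao and Z.-Q. Chen: Uniform boundary Harnack principle for non-local operators on metric measure spaces. arXiv:2410.20719.

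\bibitem{Dyn} E. B. Dynkin: {\em Markov Processes, Vol. I}. Academic Press, New York, 1965.

\bibitem{GG} M. Giaquinta and E. Giusti: On the regularity of the minima of variational integrals. {\em Acta Math.} {\bf 148} (1982), 31--46.

\bibitem{GK} T. Grzywny and M. Kwa\'snicki: Potential kernels, probabilities of hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy processes. arXiv:1611.10304.

\bibitem{HW} R. A. Hunt and R. L. Wheeden: Positive harmonic functions on Lipschitz domains. {\em Trans. Amer. Math. Soc.} {\bf 147} (1970), 507--527.

\bibitem{IW} N. Ikeda and S. Watanabe: On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes. {\em J. Math. Kyoto Univ.} {\bf 2} (1962), 79--95.

\bibitem{JK} T. Juszczyszyn and M. Kwa\'snicki: Martin kernels for Markov processes with jumps. arXiv:1509.05677.

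\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek: Boundary Harnack principle and Martin boundary at infinity for subordinate Brownian motions. {\em Potential Anal.} {\bf 41} (2014), 407--441. Statements and numbering are quoted from arXiv:1212.3094.

\bibitem{KSVg} P. Kim, R. Song and Z. Vondra\v{c}ek: Global uniform boundary Harnack principle with explicit decay rate and its application. {\em Stochastic Process. Appl.} {\bf 124} (2014), 235--267.

\bibitem{KSVf} P. Kim, R. Song and Z. Vondra\v{c}ek: Scale invariant boundary Harnack principle at infinity for Feller processes. arXiv:1510.04569.

\bibitem{KSVa} P. Kim, R. Song and Z. Vondra\v{c}ek: Accessibility, Martin boundary and minimal thinness for Feller processes in metric measure spaces. arXiv:1510.04571.

\bibitem{KW} H. Kunita and T. Watanabe: Markov processes and Martin boundaries I. {\em Illinois J. Math.} {\bf 9} (1965), 485--526.

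\bibitem{Kw} M. Kwa\'snicki: Intrinsic ultracontractivity for stable semigroups on unbounded open sets. {\em Potential Anal.} {\bf 31} (2009), 57--77.

\bibitem{RS} X. Ros-Oton and J. Serra: The boundary Harnack principle for nonlocal elliptic operators in non-divergence form. arXiv:1610.05666.

\bibitem{SW} R. Song and J.-M. Wu: Boundary Harnack principle for symmetric stable processes. {\em J. Funct. Anal.} {\bf 168} (1999), 403--427.

\end{thebibliography}

\end{document}
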